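\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\rc}{\varrho_{\mathrm c}}
\newcommand{\rid}{\varrho_{\mathrm{id}}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A short proof of the upper bound on the\\ specific free energy of dilute Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a repulsive interaction with finite range and scattering length $\fa$ raises the specific free energy of a dilute Bose gas by at most $4\pi\fa(2\varrho^2-[\varrho-\rc(\beta)]_+^2)$, up to a relative error of order $(\varrho\fa^3)^{1/6}$. This contains the theorem of Basti, Boccato, Cenatiempo and Deuchert, who obtained the exponent $1/7$ for potentials in $L^3$, and it also covers hard cores. In place of the Gibbs variational principle we use H\"older's inequality, in which a short imaginary time evolution supplies the correlations. The only trace that has to be estimated is the partition function of a classical repulsive gas, which is bounded below by its Mayer series truncated at second order.
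\end{abstract}

\section{Introduction and main result}

Let $V:[0,\infty)\to[0,\infty]$ be measurable, with $V(r)=0$ for $r>R_0$. A gas of $N$ bosons with pair potential $V$ on the three-dimensional torus $\mathbb T_\ell$ of side length $\ell$ is governed by the operator
\begin{equation}\label{eq:H}
H_N=-\sum_{i=1}^N\Delta_i+\sum_{1\le i<j\le N}V(d(x_i,x_j))
\end{equation}
on $L^2_{\rm sym}(\mathbb T_\ell^N)$, where $d$ is the distance on the torus. All Hamiltonians in this paper are defined by their quadratic forms. If the form domain is not dense, as happens for a hard core, the semigroup is set to zero on its orthogonal complement. The \emph{specific free energy} at inverse temperature $\beta$ and density $\varrho$ is
\begin{equation}\label{eq:f}
f(\beta,\varrho)=-\lim_{\substack{N,\ell\to\infty\\ N/\ell^3=\varrho}}\frac1{\beta\ell^3}\ln\Tr e^{-\beta H_N}.
\end{equation}
It is classical \cite{Robinson,Ruelle} that this limit exists, does not depend on the boundary conditions, and is a convex function of $\varrho\ge0$ with $f(\beta,0)=0$. It is finite for $\varrho<R_0^{-3}$; a hard core makes it $+\infty$ at large densities.

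For the ideal gas, the pressure at chemical potential $\mu\le0$ and the density at chemical potential $-\kappa\le0$ are
\begin{equation}\label{eq:ideal}
p_0(\mu)=\frac1\beta\sum_{j\ge1}\frac{e^{j\beta\mu}}{j\,(4\pi j\beta)^{3/2}},
\qquad
\rid(\beta,\kappa)=p_0'(-\kappa)=\sum_{j\ge1}\frac{e^{-j\beta\kappa}}{(4\pi j\beta)^{3/2}}.
\end{equation}
Its specific free energy and its critical density are
\begin{equation}\label{eq:f0}
f_0(\beta,\varrho)=\sup_{\mu\le0}\{\mu\varrho-p_0(\mu)\},\qquad \rc(\beta)=\rid(\beta,0).
\end{equation}

From now on $V$ does not vanish almost everywhere. The solution of $-2\Delta g+V(|\cdot|)g=0$ on $\mathbb R^3$ that tends to $1$ at infinity equals $1-\fa/|x|$ for $|x|>R_0$. This defines the scattering length $\fa\in(0,R_0]$.

\begin{theorem}\label{thm:main}
For every $c>0$ there are $C,\eps_0>0$, depending only on $c$, with the following property. Let $V:[0,\infty)\to[0,\infty]$ be measurable, vanish on $(R_0,\infty)$, and have scattering length $\fa$. If $\beta\varrho^{2/3}\ge c$ and $(\varrho\fa^3)^{1/6}<\min\{\eps_0,\fa/R_0\}$, then
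\begin{equation}\label{eq:main}
f(\beta,\varrho)\le f_0(\beta,\varrho)+4\pi\fa\big(2\varrho^2-[\varrho-\rc(\beta)]_+^2\big)+C\fa\varrho^2(\varrho\fa^3)^{1/6}.
\end{equation}
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}[label=\roman*)]
\item Seiringer \cite{Sei} proved that the first two terms in \eqref{eq:main} are also an asymptotic lower bound, hard cores included. The first upper bound is due to Yin \cite{Yin}, for bounded and piecewise continuous $V$. Basti, Boccato, Cenatiempo and Deuchert \cite[Theorem~1.1]{BBCD} proved \eqref{eq:main} for $V(|\cdot|)\in L^3(\mathbb R^3)$, with $1/7$ in place of $1/6$. Theorem~\ref{thm:main} implies their result in its whole range of parameters.
\item For integrable $V$ and $\varrho>\rc(\beta)$, Brooks, Oldenburg and Saint Aubin \cite{BOS} recently obtained a sharper upper bound, and they note that their method extends to higher temperatures. Their bound resolves the next term, which is negative and which we do not capture. We are not aware of an earlier proof of \eqref{eq:main}, with any rate, for hard cores at temperatures of the order of the critical one.
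\item One argument, with one choice of parameters, covers the condensed phase, the normal phase and arbitrarily low temperatures.
\end{enumerate}

Let us describe the proof and its relation to earlier work. The upper bounds in \cite{Yin,BBCD,BOS} rest on the Gibbs variational principle. An uncorrelated trial state produces $\int V$ instead of $8\pi\fa$, so it has to be dressed with short-range correlations. In small boxes a Jastrow factor can be used for this \cite{DS,CD}. For the thermodynamic limit, \cite{Yin,BBCD} use a quartic correlation structure with restrictions on the momenta, and \cite{BOS} uses a unitary quartic transformation with a cut-off on local particle numbers. Controlling the dressed state is the main part of each of these papers.

We start instead from H\"older's inequality. If $\cH$ is the Hamiltonian on Fock space, $\cN$ the number operator, $\Gamma$ any state and $0<\tau<\beta$, then
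\begin{equation}\label{eq:holder}
\frac1\beta\ln\Tr e^{-\beta(\cH-\mu\cN)}\ \ge\ \frac1\tau\ln\Tr\big[e^{-\tau(\cH-\mu\cN)}\,\Gamma^{1-\tau/\beta}\big].
\end{equation}
This is the well-known nonnegativity of the R\'enyi relative entropy. It reduces to the Gibbs principle as $\tau\to0$. We use it with $\fa^2\ll\tau\ll\beta$ and with an \emph{uncorrelated} $\Gamma$, namely an ideal Gibbs state shifted by a condensate. The time $\tau$ is long enough for two particles to scatter, and this produces the scattering length. It is also short enough that the factor $e^{\tau\mu\cN}$ hardly changes the densities of $\Gamma$, even for the positive $\mu$ that occur in the condensed phase. By the Feynman--Kac formula, the trace on the right of \eqref{eq:holder} is the partition function of a classical gas of loops and open chains, with positive weights and repulsive interactions. For such a gas, the first two terms of the Mayer series bound the logarithm of the partition function from below, at any activity and in any volume.

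The tools with which we estimate this trace are known. The loop representation goes back to Ginibre \cite{Gin}, and the bounds by truncated Mayer series to Lieb \cite{Lieb} and Penrose \cite{Pen}. Seiringer and Ueltschi \cite{SU} used the same mechanism to bound the density of the Bose gas at $\mu<0$. They also introduced the finite time scattering length that appears in Lemma~\ref{lem:two}; see also \cite{LS}. Nam, Nguyen, Stuhl and Suhov \cite{NNSS} sharpened the density bound, again for $\mu<0$, by cutting $[0,\beta]$ into intervals of an intermediate length $\tau$ and bounding the connecting heat kernels by their maxima. Without a condensate, Lemma~\ref{lem:pairs} is essentially their estimate for one interval. What we add is the use of \eqref{eq:holder} with a shifted state. It confines both the interaction and the chemical potential to a single interval, and thereby makes $\mu>0$ accessible.

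All lemmas are proved below. We rely only on textbook material: the properties of $f$ recalled after \eqref{eq:f}, H\"older's inequality for traces, the Feynman--Kac formula, and the properties \eqref{eq:scatt} of the scattering solution.

In Section~\ref{sec:setting} we deduce Theorem~\ref{thm:main} from a lower bound on the pressure. Section~\ref{sec:trial} defines the trial state and the associated classical gas, and Section~\ref{sec:free} proves the pressure bound. Two short appendices deal with the ideal gas and the two-body problem.

\section{Setting}\label{sec:setting}

We work in the cube $\Lambda=(0,L)^3$, where $L\to\infty$ with all other parameters fixed. Let $h=-\Delta$ on $L^2(\Lambda)$ with Dirichlet boundary conditions. Its heat kernel is dominated by that of $\mathbb R^3$, so for $r>0$
\begin{equation}\label{eq:heat}
0\le e^{-rh}(x,y)\le(4\pi r)^{-3/2},\qquad 0\le e^{-rh}1\le1 .
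\end{equation}
Let $H_n^\Lambda=\sum_ih_i+\sum_{i<j}V(|x_i-x_j|)$. On the Fock space $\mathscr F=\bigoplus_{n\ge0}L^2_{\rm sym}(\Lambda^n)$ we consider the Hamiltonian $\cH=\bigoplus_nH_n^\Lambda$, its kinetic part $\cK$, and the number operator $\cN$.

\subsection{Reduction to the pressure}

We define the pressure by
\[
p(\mu)=\limsup_{L\to\infty}\frac1{\beta L^3}\ln\Tr e^{-\beta(\cH-\mu\cN)}\in[0,\infty],\qquad\mu\in\mathbb R .
\]
It is convex, being an upper limit of convex functions. We need one half of the equivalence of ensembles, and include the standard proof.

\begin{lemma}\label{lem:ens}
If $0<\varrho<R_0^{-3}$, then $f(\beta,\varrho)\le\sup_{\mu\in\mathbb R}\{\mu\varrho-p(\mu)\}$.
\end{lemma}

\begin{proof}
Let $L'=L+2R_0$. The torus of side length $kL'$ contains $k^3$ copies of $\Lambda$ that do not interact. We put $n$ particles in each copy, use the min-max principle and let $k\to\infty$. This gives $\Tr e^{-\beta H_n^\Lambda}\le\exp(-\beta L'^3f(\beta,n/L'^3))$. Let $\mu$ be the slope of a supporting line of $f(\beta,\cdot)$ at $\varrho$. Then, for $\delta>0$,
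\[
\Tr e^{-\beta(\cH-(\mu-\delta)\cN)}\le e^{\beta L'^3(\mu\varrho-f(\beta,\varrho))}\sum_{n\ge0}e^{-\beta\delta n}.
\]
Hence $f(\beta,\varrho)\le(\mu-\delta)\varrho-p(\mu-\delta)+\delta\varrho$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Lower bound for the pressure}

The interaction energy of a condensate of density $\varrho_0$ and a thermal cloud of density $\varrho_1$ is described by the polynomial
\[
Q(\varrho_0,\varrho_1)=\varrho_0^2+4\varrho_0\varrho_1+2\varrho_1^2=2(\varrho_0+\varrho_1)^2-\varrho_0^2 .
\]
The following bound is the heart of the paper. It does not require the gas to be dilute.

\begin{prop}\label{prop:p}
Let $\kappa>0$, $\mu\le\kappa$, $\varrho_0\ge0$, $0<\tau<\beta/2$ and $R>R_0$. Put $\varrho_1=\rid(\beta,\kappa)$, $\tilde\beta=\beta-2\tau$ and
\begin{equation}\label{eq:tilde}
\tilde\varrho_0=e^{\tau\mu}(\beta/\tilde\beta)^2\varrho_0,\qquad
\tilde\varrho_1=\rid(\tilde\beta,\kappa),\qquad
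\tilde\fa=\fa\bigg(\frac1{\sqrt{1-\fa/R}}+\sqrt{\frac{\fa R}{2\tau}}\bigg)^2 .
\end{equation}
Then
\[
p(\mu)\ge\mu(\varrho_0+\varrho_1)-f_0(\beta,\varrho_1)-4\pi\tilde\fa\,Q(\tilde\varrho_0,\tilde\varrho_1).
\]
\end{prop}

Before proving it, we show that it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=(\varrho\fa^3)^{1/6}$. Constants $C$ depend only on $c$, and $\eps_0$ is taken small. We choose
\[
\tau=\eps\varrho^{-2/3}=\fa^2\eps^{-3},\qquad R=\fa/\eps,\qquad \mu_*=40\pi\fa\varrho .
\]
Then $R>R_0$, $\varrho R_0^3<\eps^3<1$, $\fa R/\tau=\eps^2$ and $\tau\mu_*=40\pi\eps^3$. The assumption $\beta\varrho^{2/3}\ge c$ gives $\tau/\beta\le\eps/c$ and $\rc(\beta)\le C\varrho$.

Let $\kappa$ be the smallest number in $[\mu_*,\infty)$ with $\varrho_1=\rid(\beta,\kappa)\le\varrho$. Then $\varrho_1=\varrho$ or $\kappa=\mu_*$. Using Lemma~\ref{lem:ideal}~ii) in the second case, we have in both cases
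\[
f_0(\beta,\varrho_1)\le f_0(\beta,\varrho)+\frac{\mu_*^{3/2}}{4\pi\beta}\le f_0(\beta,\varrho)+C\eps\fa\varrho^2 .
\]
Let $\mu\le\mu_*$ and $0\le\varrho_0\le2\varrho$. From \eqref{eq:tilde} we read off $\tilde\fa\le(1+C\eps)\fa$ and $\tilde\varrho_0\le\varrho_0+C\eps\varrho$, and Lemma~\ref{lem:ideal}~iii) gives $\tilde\varrho_1\le\varrho_1+C\eps\varrho$. Proposition~\ref{prop:p} therefore yields
\begin{equation}\label{eq:key}
\mu(\varrho_0+\varrho_1)-p(\mu)\le f_0(\beta,\varrho)+4\pi\fa\,Q(\varrho_0,\varrho_1)+C\eps\fa\varrho^2 .
\end{equation}

By Lemma~\ref{lem:ens} it suffices to bound the concave function $\Phi(\mu)=\mu\varrho-p(\mu)$. We first take $\varrho_0=\varrho-\varrho_1$. Since $\varrho_1\le\min\{\varrho,\rc(\beta)\}$, we have $\varrho_0\ge[\varrho-\rc(\beta)]_+$. Thus \eqref{eq:key} bounds $\Phi(\mu)$ by the right side of \eqref{eq:main} for all $\mu\le\mu_*$.

To treat $\mu>\mu_*$, we apply \eqref{eq:key} at $\mu_*$ with $\varrho_0=2\varrho-\varrho_1$. Now $Q\le8\varrho^2$, and so
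\[
\Phi(\mu_*)\le f_0(\beta,\varrho)-\mu_*\varrho+(32\pi+C\eps)\fa\varrho^2<f_0(\beta,\varrho)\le\sup_{\mu<0}\Phi(\mu).
\]
The last step uses $p(\mu)\le p_0(\mu)$ for $\mu<0$, which follows from $V\ge0$ and Lemma~\ref{lem:ideal}~i). Concavity now gives $\Phi(\mu)\le\Phi(\mu_*)$ for all $\mu>\mu_*$.
\end{proof}

\section{The trial state}\label{sec:trial}

In this section and the next, the parameters are those of Proposition~\ref{prop:p}.

\subsection{The uncorrelated state}

Let $W=\exp(a^*(\varphi)-a(\varphi))$ be the Weyl operator associated with the condensate wave function
\[
\varphi=\sqrt{\varrho_0}\;\kappa(h+\kappa)^{-1}1 ,
\]
which is the constant $\sqrt{\varrho_0}$ adapted to the boundary conditions. Our trial state is
\[
\Gamma=W\,\Gamma_{\rm G}\,W^*,\qquad \Gamma_{\rm G}=\frac{e^{-\beta(\cK+\kappa\cN)}}{\Tr e^{-\beta(\cK+\kappa\cN)}} .
\]
We write $S(\Gamma)=-\Tr[\Gamma\ln\Gamma]$, and we denote the grand potential of $\Gamma$ in the absence of interactions by
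\[
\Omega_0=\Tr[(\cK-\mu\cN)\Gamma]-\beta^{-1}S(\Gamma).
\]

\begin{lemma}\label{lem:free}
We have $\lim_{L\to\infty}L^{-3}\Omega_0=f_0(\beta,\varrho_1)-\mu(\varrho_0+\varrho_1)$.
\end{lemma}

\begin{proof}
Conjugation by $W$ preserves the entropy. Since $\Gamma_{\rm G}$ commutes with $\cN$, it changes the expectation of $\cK-\mu\cN$ by $\langle\varphi,(h-\mu)\varphi\rangle$. Thus
\[
\Omega_0=-\beta^{-1}\ln\Tr e^{-\beta(\cK+\kappa\cN)}-(\kappa+\mu)\Tr[\cN\Gamma_{\rm G}]+\langle\varphi,(h-\mu)\varphi\rangle .
\]
By Lemma~\ref{lem:ideal}~i), the first two terms divided by $L^3$ tend to $f_0(\beta,\varrho_1)-\mu\varrho_1$. Let $P$ be the spectral measure of $h$ in the unit vector $1$ when $L=1$. By scaling and dominated convergence,
\[
L^{-3}\langle\varphi,(h-\mu)\varphi\rangle=\varrho_0\int\frac{\kappa^2(\lambda L^{-2}-\mu)}{(\lambda L^{-2}+\kappa)^2}\dd P(\lambda)\longrightarrow-\mu\varrho_0 .\qedhere
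\]
\end{proof}

\subsection{Correlations from imaginary time evolution}

Let $s=\tau/\beta$ and $z=e^{\tau\mu}$, and let $B_n$ be the compression of $\Gamma^{1-s}$ to the $n$-particle sector. We define
\begin{equation}\label{eq:Z}
Z=\Tr\big[e^{-\tau(\cH-\mu\cN)}\Gamma^{1-s}\big]=\sum_{n\ge0}z^n\Tr\big[e^{-\tau H_n^\Lambda}B_n\big],
\end{equation}
and we let $Z_0$ be the same quantity for $V=0$. Both are sums of nonnegative terms. Lemma~\ref{lem:gas} will show that they are positive and finite.

\begin{lemma}\label{lem:var}
We have $\displaystyle\ \frac1\beta\ln\Tr e^{-\beta(\cH-\mu\cN)}\ge-\Omega_0+\frac1\tau\ln\frac Z{Z_0}$.
\end{lemma}

\begin{proof}
We may assume that the left side is finite. H\"older's inequality \cite[Theorem~2.8]{SimTI} states that $\Tr[X^sY^{1-s}]\le(\Tr X)^s(\Tr Y)^{1-s}$ for nonnegative trace class operators $X,Y$. With $X=e^{-\beta(\cH-\mu\cN)}$ and $Y=\Gamma$ this is \eqref{eq:holder}.

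It remains to show that $Z_0\ge e^{-\tau\Omega_0}$. Let $\Gamma=\sum_\alpha\lambda_\alpha|\xi_\alpha\rangle\langle\xi_\alpha|$ be a spectral decomposition. Two applications of Jensen's inequality give
\begin{align*}
Z_0=\sum_\alpha\lambda_\alpha^{1-s}\langle\xi_\alpha,e^{-\tau(\cK-\mu\cN)}\xi_\alpha\rangle
&\ge\sum_\alpha\lambda_\alpha\exp\big(-s\ln\lambda_\alpha-\tau\langle\xi_\alpha,(\cK-\mu\cN)\xi_\alpha\rangle\big)\\
&\ge\exp\big(sS(\Gamma)-\tau\Tr[(\cK-\mu\cN)\Gamma]\big)=e^{-\tau\Omega_0}.\qedhere
\end{align*}
\end{proof}

\subsection{Representation of $Z$ as a classical partition function}

We introduce the operator $t$, the function $u$ and the number $q$ by
\[
t=e^{-(\beta-\tau)(h+\kappa)},\qquad
u=(1-t)\varphi=\sqrt{\varrho_0}\,\kappa\int_0^{\beta-\tau}e^{-r(h+\kappa)}1\dd r,\qquad
q=ze^{-(\beta-\tau)\kappa}.
\]
The kernel $t(x,y)$ is symmetric and nonnegative. From \eqref{eq:heat} and $\mu\le\kappa$ we get
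\begin{equation}\label{eq:uq}
0\le u\le\sqrt{\varrho_0}\,(1-e^{-\beta\kappa}),\qquad z\,t\,e^{-\tau h}=q\,e^{-\beta h},\qquad q\le e^{-\tilde\beta\kappa}<1 .
\end{equation}

A \emph{path} is a continuous map $\omega:[0,\tau]\to\Lambda$. We always write $x=\omega(0)$ and $y=\omega(\tau)$ for its end points, with indices and primes inherited from $\omega$. Let $\mathrm d\omega$ be the measure of Brownian motion with generator $\Delta$, started from Lebesgue measure on $\Lambda$ and restricted to the paths that stay in $\Lambda$. The end points then have the distribution $e^{-\tau h}(x,y)\dd x\dd y$. We put
\begin{align*}
\zeta(\omega,\omega')&=1-\exp\Big(-\int_0^\tau V(|\omega(r)-\omega'(r)|)\dd r\Big)\in[0,1],\\
\chi(\omega_1,\dots,\omega_n)&=\prod_{i<j}\big(1-\zeta(\omega_i,\omega_j)\big).
\end{align*}
The Feynman--Kac formula \cite{Gin,SimFI} states that under the measure $\chi\dd\omega_1\cdots\mathrm d\omega_n$, the end points $\mathbf x=(x_i)$ and $\mathbf y=(y_i)$ have as density the kernel of $e^{-\tau H_n^\Lambda}$ on $L^2(\Lambda^n)$. (For general $V\ge0$ it follows from the formula for $\min\{V,M\}$ by monotone convergence of forms \cite{SimMC}.) Extending $B_n$ by zero to all of $L^2(\Lambda^n)$, we therefore have
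\begin{equation}\label{eq:FK}
\Tr\big[e^{-\tau H_n^\Lambda}B_n\big]=\int\chi(\omega_1,\dots,\omega_n)\,B_n(\mathbf y,\mathbf x)\dd\omega_1\cdots\mathrm d\omega_n .
\end{equation}

A \emph{polymer} is a finite sequence $\gamma=(\omega_1,\dots,\omega_k)$ of $k\ge1$ paths. On the set of polymers of all lengths we define the positive measure
\begin{equation}\label{eq:nu}
\mathrm d\nu(\gamma)=z^k\Big[\frac1k\,t(y_k,x_1)+u(x_1)u(y_k)\Big]\prod_{i=1}^{k-1}t(y_i,x_{i+1})\dd\omega_1\cdots\mathrm d\omega_k .
\end{equation}
The two terms in the bracket describe \emph{loops} and open \emph{chains}. By \eqref{eq:uq} the total mass is finite:
\[
|\nu|=\sum_{k\ge1}\Big(\frac{q^k}k\Tr e^{-k\beta h}+zq^{k-1}\langle u,e^{-((k-1)\beta+\tau)h}u\rangle\Big)<\infty .
\]
We write $\chi(\gamma_1,\dots,\gamma_m)$ for $\chi$ evaluated at all the paths of $\gamma_1,\dots,\gamma_m$, and we set
\[
I_0=1,\qquad I_m=\int\chi(\gamma_1,\dots,\gamma_m)\dd\nu(\gamma_1)\cdots\mathrm d\nu(\gamma_m)\le|\nu|^m .
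\]

\begin{lemma}\label{lem:gas}
There is a constant $b>0$ such that $Z=b\sum_{m\ge0}I_m/m!$ and $Z_0=b\,e^{|\nu|}$.
\end{lemma}

\begin{proof}
We first compute the kernel of $B_n$. The exponential vectors $e(v)=\bigoplus_nv^{\otimes n}/\sqrt{n!}$, $v\in L^2(\Lambda)$, satisfy
\[
\langle e(v),e(v')\rangle=e^{\langle v,v'\rangle},\qquad W^*e(v)=e^{\langle\varphi,v\rangle-\|\varphi\|^2/2}\,e(v-\varphi).
\]
The operator $\Gamma^{1-s}$ is a positive multiple of $W(\bigoplus_nt^{\otimes n})W^*$. Hence, for some $b>0$,
\[
\langle e(v),\Gamma^{1-s}e(v')\rangle=b\,\exp\big(\langle v,tv'\rangle+\langle v,u\rangle+\langle u,v'\rangle\big).
\]
Comparing the terms of degree $n$ in both $v$ and $v'$, we obtain
\[
\langle v^{\otimes n},B_n\,v'^{\otimes n}\rangle=\frac b{n!}\sum_{k=0}^n\binom nk^2k!\;\langle v,tv'\rangle^k\langle v,u\rangle^{n-k}\langle u,v'\rangle^{n-k}.
\]
A \emph{partial permutation} is an injective map $\pi$ from a subset $D\subset\{1,\dots,n\}$ into $\{1,\dots,n\}$. There are $\binom nk^2k!$ of them with $|D|=k$. It follows that
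\begin{equation}\label{eq:kernel}
B_n(\mathbf y,\mathbf x)=\frac b{n!}\sum_\pi\ \prod_{i\in D}t(y_i,x_{\pi(i)})\prod_{i\notin D}u(y_i)\prod_{j\notin\pi(D)}u(x_j).
\end{equation}
Indeed, the right side is symmetric in $\mathbf x$ and in $\mathbf y$ separately, and it has the correct matrix elements between the vectors $v^{\otimes n}$, whose span is dense in $L^2_{\rm sym}(\Lambda^n)$.

We insert \eqref{eq:kernel} in \eqref{eq:FK} and \eqref{eq:Z}. The arrows $i\to\pi(i)$ split $\{1,\dots,n\}$ into loops and chains, where a point without arrows counts as a chain. The weight of $\pi$, including the factor $z^n$, is the product of the corresponding weights in \eqref{eq:nu} without the factors $1/k$. Since $\chi$ is symmetric, the integral depends only on the numbers $c_k$ of loops and $d_k$ of chains with $k$ points. Exactly $n!/\prod_k(k^{c_k}c_k!\,d_k!)$ partial permutations have these numbers. So the integral enters $Z/b$ with the coefficient $1/\prod_k(k^{c_k}c_k!\,d_k!)$. By the multinomial theorem it enters $\sum_mI_m/m!$ with the same coefficient. All terms are nonnegative, so the order of summation is irrelevant. For $V=0$ we have $\chi=1$ and $I_m=|\nu|^m$.
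\end{proof}

\section{Free energy of the classical gas}\label{sec:free}

We now bound $Z/Z_0$ from below. For polymers $\gamma=(\omega_i)$ and $\gamma'=(\omega'_j)$ let
\[
\sigma(\gamma)=\sum_{i<j}\zeta(\omega_i,\omega_j),\qquad \sigma(\gamma,\gamma')=\sum_{i,j}\zeta(\omega_i,\omega_j'),
\]
and define
\[
E_1=\int\sigma(\gamma)\dd\nu(\gamma),\qquad E_2=\iint\sigma(\gamma,\gamma')\dd\nu(\gamma)\dd\nu(\gamma').
\]
The following three lemmas reduce the problem first to pairs of polymers, then to pairs of paths, and finally to the scattering length.

\begin{lemma}\label{lem:mayer}
We have $\ln(Z/Z_0)\ge-E_1-\frac12E_2$.
\end{lemma}

\begin{lemma}\label{lem:pairs}
We have $2E_1+E_2\le Q(\tilde\varrho_0,\tilde\varrho_1)\iint\zeta(\omega,\omega')\dd\omega\dd\omega'$.
\end{lemma}

\begin{lemma}\label{lem:two}
If $L>2R$, then $\iint\zeta(\omega,\omega')\dd\omega\dd\omega'\le8\pi\tilde\fa\,\tau L^3$.
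\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:p}]
The three lemmas give $\tau^{-1}\ln(Z/Z_0)\ge-4\pi\tilde\fa\,Q(\tilde\varrho_0,\tilde\varrho_1)L^3$. We insert this in Lemma~\ref{lem:var}, divide by $L^3$, and let $L\to\infty$ using Lemma~\ref{lem:free}.
\end{proof}

The first two lemmas are proved in the rest of this section, and the third in Appendix~\ref{app:two}.

\subsection{The Mayer bound}

\begin{proof}[Proof of Lemma~\ref{lem:mayer}]
The argument is the classical one; compare \cite{Lieb,Pen} and \cite[Section~IV]{SU}. We may assume that $E_1$ and $E_2$ are finite. We apply the inequality $\prod_i(1-\zeta_i)\ge1-\sum_i\zeta_i$, valid for $\zeta_i\in[0,1]$, to the factors of $\chi(\gamma_0,\dots,\gamma_m)$ that involve $\gamma_0$. Since $\chi$ can only increase when a polymer is removed, we get
\[
\chi(\gamma_0,\dots,\gamma_m)\ge\big(1-\sigma(\gamma_0)\big)\chi(\gamma_1,\dots,\gamma_m)-\sum_{j=1}^m\sigma(\gamma_0,\gamma_j)\,\chi(\gamma_1,\dots,\widehat{\gamma_j},\dots,\gamma_m),
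\]
where the hat denotes omission. Integration gives
\[
I_{m+1}\ge(|\nu|-E_1)I_m-mE_2I_{m-1},
\]
the last term being absent for $m=0$. The entire function $F(\lambda)=\sum_m\lambda^mI_m/m!$ is positive for $\lambda\ge0$, and there it satisfies
\[
F'(\lambda)\ge(|\nu|-E_1-\lambda E_2)F(\lambda).
\]
Since $F(0)=1$, we conclude that $\ln F(1)\ge|\nu|-E_1-\frac12E_2$. By Lemma~\ref{lem:gas}, $Z/Z_0=e^{-|\nu|}F(1)$.
\end{proof}

\subsection{The density of pairs of paths}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Each term of $E_1$ and $E_2$ singles out two paths $\omega,\omega'$, and we integrate over all the others. A run of $j\ge0$ consecutive integrated paths produces the operator $(zte^{-\tau h})^j=q^je^{-j\beta h}$. Summing over $j$ leads to
\begin{align*}
G&=\sum_{j\ge0}(zte^{-\tau h})^j\,zt=\sum_{j\ge1}q^je^{-(j\beta-\tau)h},\\
\psi&=\sqrt z\,\sum_{j\ge0}(zte^{-\tau h})^ju=\sqrt z\,\sum_{j\ge0}q^je^{-j\beta h}u .
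\end{align*}
The kernel $G$ joins the end of a distinguished path to the start of the next one, and $\psi$ joins a distinguished path to an end of its chain. The extra factors $z$ and $\sqrt z$ supply the weights $z$ of the distinguished paths. In a loop, the $k$ possible positions of the first distinguished path cancel the factor $1/k$. We find
\begin{align*}
E_2&=\iint\zeta(\omega,\omega')\,\big[G(y,x)+\psi(x)\psi(y)\big]\big[G(y',x')+\psi(x')\psi(y')\big]\dd\omega\dd\omega',\\
2E_1&=\iint\zeta(\omega,\omega')\,\big[G(y,x')G(y',x)\\
&\hspace{3.2cm}+\psi(x)G(y,x')\psi(y')+\psi(x')G(y',x)\psi(y)\big]\dd\omega\dd\omega'.
\end{align*}
In the second formula we wrote $2\sigma(\gamma)=\sum_{i\ne j}\zeta(\omega_i,\omega_j)$. Its three terms come from loops, from chains in which $\omega$ precedes $\omega'$, and from chains in which $\omega'$ precedes $\omega$.

By \eqref{eq:heat}, \eqref{eq:uq} and $j\beta-\tau\ge j\tilde\beta$, we have the pointwise bounds
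\[
0\le G(y,x)\le\sum_{j\ge1}\frac{e^{-j\tilde\beta\kappa}}{(4\pi j\tilde\beta)^{3/2}}=\tilde\varrho_1,
\qquad
0\le\psi\le\sqrt{z\varrho_0}\;\frac{1-e^{-\beta\kappa}}{1-e^{-\tilde\beta\kappa}}\le\sqrt{\tilde\varrho_0}.
\]
The last step holds because $r\mapsto(1-e^{-r})/r$ is decreasing. The sum of the two integrands is thus at most $\zeta(\omega,\omega')$ times
\[
(\tilde\varrho_1+\tilde\varrho_0)^2+\tilde\varrho_1^2+2\tilde\varrho_0\tilde\varrho_1=Q(\tilde\varrho_0,\tilde\varrho_1).\qedhere
\]
\end{proof}

\appendix

\section{Properties of the ideal gas}

\begin{lemma}\label{lem:ideal}
Let $\kappa>0$ and $\varrho_1=\rid(\beta,\kappa)$.
\begin{enumerate}[label=\roman*)]
\item As $L\to\infty$, we have $(\beta L^3)^{-1}\ln\Tr e^{-\beta(\cK+\kappa\cN)}\to p_0(-\kappa)$ and $L^{-3}\Tr[\cN\Gamma_{\rm G}]\to\varrho_1$. Moreover, $f_0(\beta,\varrho_1)=-\kappa\varrho_1-p_0(-\kappa)$.
\item For all $\varrho\ge0$ we have $f_0(\beta,\varrho_1)\le f_0(\beta,\varrho)+\kappa^{3/2}/(4\pi\beta)$.
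\item For $0<\tilde\beta\le\beta$ we have $\rid(\tilde\beta,\kappa)\le\varrho_1+\big((\beta/\tilde\beta)^{3/2}-1\big)\rc(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\ln\Tr e^{-\beta(\cK+\kappa\cN)}=\sum_{j\ge1}\frac{e^{-j\beta\kappa}}j\Tr e^{-j\beta h},\qquad
\Tr[\cN\Gamma_{\rm G}]=\sum_{j\ge1}e^{-j\beta\kappa}\Tr e^{-j\beta h}.
\]
The Riemann sum $L^{-3}\Tr e^{-rh}=(L^{-1}\sum_{k\ge1}e^{-r\pi^2k^2/L^2})^3$ is bounded by $(4\pi r)^{-3/2}$ and converges to this value. This gives the limits in i). The formula for $f_0(\beta,\varrho_1)$ holds because $p_0$ is convex and $p_0'(-\kappa)=\varrho_1$.

For the other two claims we write
\[
\rc(\beta)-\rid(\beta,\kappa)=\sum_{j\ge1}\theta(j\beta),\qquad\theta(r)=(4\pi r)^{-3/2}(1-e^{-\kappa r}).
\]
The function $\theta$ is decreasing. Hence the sum increases when $\beta$ is replaced by $\tilde\beta$, which is iii). For the same reason the sum is at most $\beta^{-1}\int_0^\infty\theta(r)\dd r=\sqrt\kappa/(4\pi\beta)$. Using $f_0(\beta,\varrho)\ge-p_0(0)$ and $p_0'\le\rc(\beta)$, we obtain
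\[
f_0(\beta,\varrho_1)-f_0(\beta,\varrho)\le p_0(0)-p_0(-\kappa)-\kappa\varrho_1\le\kappa\big(\rc(\beta)-\varrho_1\big)\le\frac{\kappa^{3/2}}{4\pi\beta}.\qedhere
\]
\end{proof}

\section{The two-body problem}\label{app:two}

For $R>R_0$ let $g_R=g/(1-\fa/R)$ on $\{|x|\le R\}$ and $g_R=1$ elsewhere, where $g$ is the scattering solution. By \cite[Theorem~C.1 and Lemma~C.2]{LSSY}, which allow hard cores, $g_R\in H^1_{\rm loc}(\mathbb R^3)$ and
\begin{equation}\label{eq:scatt}
\int_{\mathbb R^3}\big(2|\nabla g_R|^2+V(|x|)g_R^2\big)\dd x=\frac{8\pi\fa}{1-\fa/R},\qquad
\Big[1-\frac\fa{|x|}\Big]_+\le g_R(x)\le1 .
\end{equation}
In particular, $\|1-g_R\|_2^2\le4\pi\fa^2R$. Sharper versions of Lemma~\ref{lem:two} can be found in \cite[Section~V]{SU} and \cite{LS}. The triangle inequality is enough for our purposes.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
We view $\Lambda$ as a subset of the torus $\mathbb T_L$. Since $L>2R_0$, we have $V(|x-x'|)\le V(d(x,x'))$ for $x,x'\in\Lambda$. The integral therefore increases if we use the torus distance in $\zeta$ and integrate over all Brownian paths on $\mathbb T_L$. The difference $\omega-\omega'$ is then a Brownian motion with generator $2\Delta$, started from $L^3$ times Lebesgue measure. Let $\mathfrak h=-2\Delta+V(d(\cdot,0))$ on $L^2(\mathbb T_L)$, and let $X=1-e^{-\tau\mathfrak h}$. The Feynman--Kac formula gives
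\[
\iint\zeta(\omega,\omega')\dd\omega\dd\omega'\le L^3\langle1,X1\rangle=L^3\|X^{1/2}1\|^2 .
\]
We have $0\le X\le1$, and $X\le\tau\mathfrak h$ in the sense of forms. Since $L>2R$, we may regard $g_R$ as a function on $\mathbb T_L$. By \eqref{eq:scatt},
\[
\|X^{1/2}1\|\le\|X^{1/2}g_R\|+\|1-g_R\|\le\sqrt{\frac{8\pi\fa\tau}{1-\fa/R}}+\sqrt{4\pi\fa^2R}=\sqrt{8\pi\tilde\fa\tau}.\qedhere
\]
\end{proof}

\end{document}
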